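\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathbb A}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\LJ}{\mathbf{LJ}}
\newcommand{\bG}{\mathbf G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Nrd}{Nrd}

\begin{document}
\title{Flat test functions and the Jacquet--Langlands correspondence}
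\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the global Jacquet--Langlands correspondence between $\GL_n$ and any of its inner forms over a number field, on the whole $L^2$ spectrum. At the ramified places we use functions with regular support against which Arthur's weights integrate like constants. For these functions the two non-invariant trace formulas agree on inspection. The same functions shorten the proof of Lu's theorem that geometric and spectral non-invariant transfer coincide.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Preface}
The global correspondence is due to Badulescu \cite{Ba08} and Badulescu--Renard \cite{BR10}. Its hardest ingredient is an identity of trace formulas, which they take from the comparison of invariant trace formulas by Arthur and Clozel \cite[Ch.~2]{AC89}. The later accounts \cite{Ba19,GG26} rest on the same comparison. Lu \cite{Lu24,Lu25} compares the non-invariant formulas instead. That route needs a transfer theorem for weighted orbital integrals, its extension to singular classes, a trace formula on the Lie algebra, and the equality of the global coefficients in the two fine geometric expansions.

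We replace all of this by a choice of test functions. Constructing them is a matter of finite-dimensional linear algebra, and the whole comparison is contained in Section~\ref{s:flat}.

\subsection{Main results}
Let $D$ be a central division algebra of degree $d$ over a field $F$. Put $G=\GL_m(D)$, $n=md$ and $G^*=\GL_n$. Over a local field of characteristic $0$ there is a map $\LJ$ from virtual representations of $G^*$ to those of $G$, recalled in \S\ref{ss:local}. It sends an irreducible unitary $\pi'$ either to $0$ or, up to sign, to an irreducible unitary representation $|\LJ|(\pi')$.

Let $F$ be a number field with ring of ad\`eles $\A$. We make no assumption on $D$ at the archimedean places. Let $\Pi_{L^2}(G)$ be the set of irreducible representations in Langlands' spectral decomposition of $L^2(G(F)\backslash G(\A)^1)$.

\begin{theorem}[global correspondence, \S\ref{ss:global}]\label{t:A}~
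\begin{enumerate}
\item There is a unique map $\bG:\Pi_{L^2}(G)\to\Pi_{L^2}(G^*)$ such that $|\LJ_v|(\bG(\pi)_v)=\pi_v$ for all $\pi$ and all places $v$. It is injective. Its image consists of the $\pi'$ with $\LJ_v(\pi'_v)\ne0$ for all $v$.
\item The representation $\pi$ is discrete if and only if $\bG(\pi)$ is, and it then has multiplicity one in the discrete spectrum.
\item The representations $\pi$ and $\bG(\pi)$ have the same local $\gamma$-factors, and
\[
L(\pi,s)=P_\pi(s)\,L(\bG(\pi),s),\qquad
\epsilon(\pi,s)=\frac{P_\pi(s)}{P_{\pi^\vee}(1-s)}\,\epsilon(\bG(\pi),s).
\]
Here $P_\pi$ is a product over the places $v$ where $D$ ramifies. Each factor is a polynomial in $q_v^{-s}$ with constant term $1$, or a polynomial in $s$ if $v$ is real. We have $P_\pi=1$ if $\bG(\pi)$ is cuspidal, or is tempered at these places.
\end{enumerate}
\end{theorem}

In \cite{Lu25} the two $\epsilon$-factors are asserted to be always equal. This fails for the trivial representation (Remark~\ref{r:eps}), and (3) is the corrected statement.

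Now let $F$ be $p$-adic, and put $e(G)=(-1)^{n-m}$. A Levi or parabolic subgroup of $G^*$ \emph{transfers} if its block sizes are divisible by $d$. A star denotes the object of $G^*$ that corresponds to a given object of $G$. Let $J_L^Q(\gamma,\cdot)$ and $J_L^Q(\pi,\cdot)$ be the weighted orbital integrals at regular semisimple elements and the weighted tempered characters (\S\ref{ss:supp}).

For Schwartz--Bruhat functions $f$ on $M_m(D)$ and $f^*$ on $M_n(F)$, put $f_s=f\,|\Nrd|^{s+(n-1)/2}$, and likewise $f^*_s$. Following \cite{Lu25}, call $(f,f^*)$ a \emph{geometric pair} if
\begin{equation}\label{e:geom}
J_{L^*}^{Q^*}(\gamma^*,f^*)=J_L^Q(\gamma,f),\qquad J_{L'}^{Q'}(\gamma',f^*)=0,
\end{equation}
and a \emph{spectral pair} if, for $\Re s>0$,
\begin{equation}\label{e:spec}
J_{L^*}^{Q^*}(\pi^*,f_s^*)=e(G)J_L^Q(\pi,f_s),\qquad J_{L'}^{Q'}(\pi',f_s^*)=0.
\end{equation}
In each line the first equality is required for all data on $G$, and the second for all data on $G^*$ such that $Q'$ does not transfer.

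\begin{theorem}[local identity, \S\ref{ss:locid}]\label{t:B}
A pair is geometric if and only if it is spectral.
\end{theorem}

The case $f^*=0$ is the non-invariant form of Kazhdan's density theorem. We neither use nor reprove the fine expansion and the general term-by-term global identities of \cite{Lu25}.

The published inputs for Theorem~\ref{t:A}(1) and (2) are Arthur's non-invariant trace formula for a single group, the local correspondence, rigidity for $\GL_n$, and a finiteness theorem of Badulescu. The last one comes from Godement--Jacquet theory and predates the global correspondence. We use no result of \cite{Lu24,Lu25}. From \cite{AC89} we take only the normalizing factors that enter the statement of Theorem~\ref{t:B}.

The closest earlier work is Labesse's memoir on base change \cite{La95}. The idea of comparing non-invariant trace formulas on functions with regular support, and of making up for the small supply of functions by a finiteness statement, comes from there. Lemma~\ref{l:flat} is a relative of \cite[Lemma~I.7.1]{La95}. What we add is a choice for which the weights at the ramified places disappear, and the observation that this choice suffices for the full correspondence.

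The separation of Hecke eigenvalues is Langlands' \cite{La80}, and the bound $l^{-2}$ in \S\ref{ss:global} is Badulescu's argument \cite{Ba08}. For Theorem~\ref{t:B} we keep the outline of \cite{Lu25}, which follows Arthur and Waldspurger: a global argument with several isomorphic places in one direction, and the local trace formula in the other. Flat functions free the first from \cite{Lu24}, and reduce the geometric side of the second to a single term.

\subsection{Plan of the article}
Section~\ref{s:prel} fixes notation and recalls the trace formula. Section~\ref{s:flat} constructs the test functions and compares the geometric sides. Sections~\ref{s:JL} and~\ref{s:id} prove Theorems~\ref{t:A} and~\ref{t:B}.

\section{Preliminaries}\label{s:prel}

\subsection{Notation}\label{ss:not}
The field $F$ is a number field or a local field of characteristic $0$. A \emph{Levi subgroup} $L$ is the centralizer of a decomposition $1=e_1+\dots+e_r$ into diagonal idempotents. Write $\cP(L)$ for the set of parabolic subgroups with Levi factor $L$, $\cF(L)$ for the set of those containing $L$, and $W(L)$ for the Weyl group of $L$. The logarithms of the absolute reduced norms of the blocks identify $a_L$ with $\R^r$. For $L\subset L_1$, the subspace $a_L^{L_1}$ consists of the vectors whose coordinates have sum zero over each block of $L_1$. All these objects are the same for $L$ and $L^*$.

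For local $F$, let $K$ be the standard maximal compact subgroup. It contains the permutation matrices and defines the functions $H_P:G(F)\to a_L$ for $P\in\cP(L)$.

For a number field, fix isomorphisms of the $D\otimes F_v$ with matrix algebras over division algebras, integral for almost all $v$, and apply them entrywise. Global Levi subgroups then become local ones, and $H_P(x)=\sum_vH_P(x_v)$. Where $D$ splits, this identifies $G$, $K$, $L$, $H_P$ with their starred versions. Representations of $G(\A)^1$ are viewed as representations of $G(\A)$ trivial on the central subgroup $A_\infty=\R_{>0}$.

An element $\gamma$ is \emph{regular} if its reduced characteristic polynomial is separable. Its commutant is then the \'etale algebra $E=F[\gamma]$, and $G_\gamma=E^\times$. It is \emph{elliptic in $L$} if it lies in $L$ and its blocks have irreducible characteristic polynomials. Each regular class contains an element elliptic in some $L$.

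By the theory of central simple algebras, a regular class is determined by its characteristic polynomial. A regular class of $G^*$ comes from $G$, or \emph{transfers}, if and only if every field factor of $E$ splits $D$. For $p$-adic $F$ this means that all these factors have degree divisible by $d$. For a number field it means that the class transfers at every place, by the Albert--Brauer--Hasse--Noether theorem. For $\gamma\in L(F)$, we let $\gamma^*\in L^*(F)$ have the same characteristic polynomial in each block.

\subsection{Normalization of measures}
The subspaces of the spaces $a_L$ carry the measures given by the standard Euclidean structure on $\R^n$, the space attached to the diagonal torus of $G^*$. For a local \'etale algebra $E$, the Haar measure on $E^\times$ depends only on the isomorphism class of $E$. In the $p$-adic case it gives the maximal compact subgroup volume $1$. Adelic measures are products. The Haar measures on $G(F_v)$ and $G^*(F_v)$ agree where $D$ splits and are arbitrary elsewhere.

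\subsection{Weights and \texorpdfstring{$(G,M)$}{(G,M)}-families}\label{ss:GM}
For a $(G,L)$-family $c=(c_P(\Lambda))_{P\in\cP(L)}$ and $Q\in\cF(L)$, Arthur \cite[\S6]{Ar81} defines
\[
c_L^Q=\lim_{\Lambda\to0}\sum_{P\subset Q}c_P(\Lambda)\,\theta_P^Q(\Lambda)^{-1}.
\]
If $Q\in\cP(L)$, this is the common value $c(0)$ of the $c_P(0)$. The family $e^{-\Lambda(H_P(x))}$ gives the weight
\begin{equation}\label{e:weight}
v_L^Q(x)=\frac1{k!}\sum_{P\subset Q}\Lambda\bigl(H_{P_1}(x)-H_P(x)\bigr)^k\,\theta_P^Q(\Lambda)^{-1},\qquad k=\dim a_L^{M_Q}.
\end{equation}
Here $M_Q$ is the Levi factor of $Q$, $\Lambda$ is generic, and $P_1\subset Q$ is any fixed element of $\cP(L)$. So $v_L^Q$ is a homogeneous polynomial in the differences $H_P-H_{P'}$, and it is the same polynomial for $G$ and $G^*$.

Section~\ref{s:id} also uses the splitting formula \cite[\S7]{Ar88}:
\begin{equation}\label{e:split}
(c^1\cdots c^j)_L^G=\sum_{L_1,\dots,L_j\supset L}d_L^G(L_1,\dots,L_j)\prod_i(c^i)_L^{Q_i},\qquad Q_i\in\cP(L_i).
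\end{equation}
The coefficient vanishes unless $a_L^G=\bigoplus_ia_L^{L_i}$. It is $1$ if one $L_i$ is $G$ and the others are $L$. The coefficients and the $Q_i$ may be taken the same for $L$ and $L^*$.

\subsection{The non-invariant trace formula}\label{ss:TF}
Let $F$ be a number field. For $f\in C_c^\infty(G(\A))$, let $J^G(f)$ be the value of Arthur's distribution at the function $g\mapsto\int_{A_\infty}f(ag)\,da$ on $G(\A)^1$.

The geometric expansion is $J^G(f)=\sum_{\mathfrak o}J_{\mathfrak o}(f)$, where $\mathfrak o$ runs over the sets of elements of $G(F)$ with a given characteristic polynomial. The term $J_{\mathfrak o}(f)$ involves only the values $f(ax^{-1}\gamma ux)$ with $\gamma\in M_P(F)\cap\mathfrak o$ and $u\in N_P(\A)$, for parabolic subgroups $P=M_PN_P$. The elements $\gamma u$ and $\gamma$ have the same characteristic polynomial. So if one component of $f$ has regular support, only the regular classes contribute. If $\gamma\in\mathfrak o$ is regular and elliptic in $L$, with centralizer $T$, then
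\begin{equation}\label{e:Jo}
J_{\mathfrak o}(f)=\vol\bigl(T(F)\backslash T(\A)^1\bigr)\int_{A_\infty}\int_{T(\A)\backslash G(\A)}f(x^{-1}a\gamma x)\,v_L^G(x)\,dx\,da.
\end{equation}
See \cite[\S8]{Ar78} or \cite[\S\S10--11]{Ar05}.

The spectral expansion \cite{Ar82}, \cite[Corollary~1]{FLM11} is
\begin{equation}\label{e:Jspec}
J^G(f)=\sum_M\sum_{w\in W(M)}\sum_{\sigma=w\sigma}\frac{\iota_w}{|W(M)|}
\int_{i(a_{L_w}^G)^*}\tr\bigl(\cM_{L_w}(P,\lambda)M(P,w)\rho_\sigma(\lambda,f)\bigr)\,d\lambda,
\end{equation}
and it converges absolutely. The notation is as follows.
\begin{itemize}
\item $M$ runs over the Levi subgroups up to conjugacy, and $P\in\cP(M)$.
\item $a_{L_w}$ is the fixed space of $w$, and $\iota_w^{-1}$ is the absolute value of $\det(w-1)$ on $a_M^{L_w}$.
\item $\sigma$ runs over the discrete spectrum of $M(\A)^1$, and $\rho_\sigma(\lambda)$ is induced from its $\sigma$-isotypic part twisted by $\lambda$.
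\item $M(P,w)$ is a unitary operator commuting with $\rho_\sigma(0)$, and $M(P,1)=1$.
\item $\cM_L(P,\lambda)$ is the weight of the family $M_{Q|P}(\lambda)^{-1}M_{Q|P}(\lambda+\Lambda)$ formed from the global intertwining operators, and $\cM_G=1$.
\end{itemize}
The integrands do not depend on $P$, and are unchanged when the data are conjugated by $W(M)$.

\section{Flat test functions}\label{s:flat}

\subsection{Local construction}
Let $F$ be local, and write $G$ for $G(F)$. Let $\cW_L$ be the space of polynomials of degree at most $n$ in the differences $H_P(x)-H_{P'}(x)$, where $P,P'\in\cP(L)$. It is a finite-dimensional space of continuous functions on $L\backslash G/K$.

\begin{definition}
A function $f\in C_c^\infty(G)$ with regular support is \emph{flat} if
\[
\int_{G_\gamma\backslash G}f(x^{-1}\gamma x)\,p(x)\,dx=p(1)\int_{G_\gamma\backslash G}f(x^{-1}\gamma x)\,dx
\]
for every Levi subgroup $L$, every regular $\gamma\in L$ and every $p\in\cW_L$.
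\end{definition}

Let $T=E^\times$ be a maximal torus. Call an open set $U\subset T$ \emph{small} if its elements are regular and have distinct characteristic polynomials. Every regular element of $T$ has a small neighbourhood.

\begin{lemma}\label{l:flat}
Let $U$ be small and $\beta\in C_c^\infty(U)$. There is a flat function $f$, supported on the conjugates of $U$, such that $\int_{T\backslash G}f(x^{-1}tx)\,dx=\beta(t)$ for $t\in U$.
\end{lemma}

\begin{proof}
After conjugating $T$, we may assume that the idempotents of $E$ are diagonal. Consider the functions $x\mapsto p(wx)$, where $p\in\cW_L$ for some $L$ and $w$ is a permutation matrix with $wTw^{-1}\subset L$. They span a finite-dimensional space $V$ of continuous functions on $T\backslash G$, which contains the constants. No nonzero element of $V$ is orthogonal to $C_c^\infty(T\backslash G)$. Hence every linear form on $V$ is given by integration against a test function. Choose $\alpha\in C_c^\infty(T\backslash G)$ such that
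\[
\int_{T\backslash G}\alpha(x)\phi(x)\,dx=\phi(1)\qquad(\phi\in V).
\]
The map $(x,t)\mapsto x^{-1}tx$ from $(T\backslash G)\times U$ to $G$ is injective and a local isomorphism. Put $f(x^{-1}tx)=\alpha(x)\beta(t)$, and extend $f$ by zero. It has the required support and orbital integrals.

To check flatness, let $\gamma=yty^{-1}\in L$ with $t\in U$. The idempotents $e_i$ defining $L$ commute with $\gamma$. So the $y^{-1}e_iy$ lie in $E$ and are diagonal. There is therefore a permutation matrix $w$ with $y^{-1}e_iy=w^{-1}e_iw$ for all $i$. Then $y\in Lw$ and $wTw^{-1}\subset L$. For $p\in\cW_L$, the substitution $x\mapsto yx$ gives
\[
\int_{G_\gamma\backslash G}f(x^{-1}\gamma x)p(x)\,dx=\beta(t)\int_{T\backslash G}\alpha(x)p(wx)\,dx=\beta(t)p(w).
\]
Finally $p(w)=p(1)$, because $w\in K$.
\end{proof}

Embed $E$ also in $M_n(F)$, and apply the lemma to $G$ and $G^*$ with the same $U$ and $\beta$. We call the result $(f,f^*)$ a \emph{flat pair}. Its members have the same orbital integrals on corresponding classes, and $f^*$ vanishes on the classes that do not transfer. By Weyl's integration formula, a representation with character $\Theta_\pi$ satisfies
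\begin{equation}\label{e:weyl}
\tr\pi(f)=\int_U|D^G(t)|\,\Theta_\pi(t)\beta(t)\,dt.
\end{equation}
The same holds for $f^*$, with the same Weyl discriminant $D^G(t)$.

\subsection{Comparison of the trace formulas}
Let $F$ be a number field. Let $R$ be a nonempty finite set of places outside which $D$ splits.

\begin{proposition}\label{p:comp}
Let $(f_v,f_v^*)$ be a flat pair for each $v\in R$, and let $f^R\in C_c^\infty(G(\A^R))$. Then
\[
J^G(f_R\otimes f^R)=J^{G^*}(f_R^*\otimes f^R).
\]
\end{proposition}

\begin{proof}
Only regular classes contribute. A regular class of $G^*(F)$ that does not transfer fails to transfer at some $v\in R$. Then $f_v^*$ vanishes on this class and on its scalar multiples, so it contributes $0$.

It remains to compare \eqref{e:Jo} for $\gamma$ elliptic in $L$ and for $\gamma^*\in L^*(F)$. Let $v\in R$. By \eqref{e:weight}, the weight $v_L^G(x)$, as a function of $x_v$ alone, lies in $\cW_L$. Flatness therefore allows us to put $x_v=1$ in the weight. Doing so for each $v\in R$ turns the inner integral of \eqref{e:Jo} into
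\[
\prod_{v\in R}\int_{T(F_v)\backslash G(F_v)}f_v(x^{-1}a\gamma x)\,dx\;\cdot
\int_{T(\A^R)\backslash G(\A^R)}f^R(x^{-1}a\gamma x)\,v_L^G(x)\,dx.
\]
The same holds for $G^*$, and the factors at $v\in R$ agree.

The last factors agree because $\gamma$ and $\gamma^*$ are conjugate under $L(\A^R)$, under which the weight is left invariant. Indeed, they are conjugate in $L(F_v)$ for each $v\notin R$. For almost all $v$ they lie in $K_v$ and have unit discriminant, so they are conjugate in $L(F_v)\cap K_v$.

Finally, the volume in \eqref{e:Jo} depends only on the algebra $F[\gamma]\simeq F[\gamma^*]$.
\end{proof}

\section{The Jacquet--Langlands correspondence}\label{s:JL}

\subsection{The local correspondence}\label{ss:local}
Let $F$ be local, and let $\times$ denote normalized parabolic induction. We use the following facts.
\begin{itemize}
\item[(L1)] The map $\LJ$ is a ring homomorphism for $\times$. It is zero on $\GL_k(F)$ if $d\nmid k$. If $d\mid k$, it restricts to a bijection of essentially square-integrable representations. It satisfies $\Theta_{\pi'}(\gamma^*)=e(G)\Theta_{\LJ(\pi')}(\gamma)$ for regular $\gamma$, where $e(G)=(-1)^{n-m}$ \cite{JL70,DKV84,Ba07,BR10}.
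\item[(L2)] A product of irreducible unitary representations of groups $\GL_k(F)$ is irreducible \cite{Be84,Vo86}.
\item[(L3)] If $\pi'$ is irreducible and unitary, then $\LJ(\pi')$ is zero or, up to sign, irreducible and unitary \cite{Ta06,Ba08,BR10}.
\end{itemize}
Fact (L3) is needed to state Theorem~\ref{t:A}, and does not presuppose it. For $p$-adic $F$, Tadi\'c \cite{Ta06} derives it from the classification of the unitary dual, which has a purely local proof \cite{Se09,LM16}. The archimedean argument of \cite{BR10} is also local.

\subsection{\texorpdfstring{$L$-functions and $\gamma$-factors}{L-functions and gamma-factors} under the local correspondence}
We use the Godement--Jacquet factors, with the sign $e(G)$ included in the local functional equation. Write $\rho\preceq\rho'$ if $\gamma(\rho,s)=\gamma(\rho',s)$ and $L(\rho,s)/L(\rho',s)$ is a polynomial. This means a polynomial in $q^{-s}$ with constant term $1$ if $F$ is $p$-adic, and a polynomial in $s$ otherwise. The relation is transitive.

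Recall the following facts.
\begin{itemize}
\item Both factors are multiplicative, and $\rho\preceq\Sigma$ for every irreducible subquotient $\rho$ of a standard module $\Sigma$ \cite[\S\S3, 8]{GJ72}.
\item On $\GL_n(F)$, an irreducible $\rho$ has the same factors as its standard module $\Sigma_\rho$ \cite{Ja79}.
\item The map $\LJ$ preserves both factors for essentially square-integrable representations \cite{JL70,DKV84}.
\end{itemize}

\begin{proposition}\label{p:L}
If $\pi=|\LJ|(\pi')$, then $\pi\preceq\pi'$. If $\pi'$ is generic, for instance tempered, then $L(\pi,s)=L(\pi',s)$.
\end{proposition}

\begin{proof}
Each constituent $\rho_1$ of $\Sigma_\rho$ satisfies $\rho_1\preceq\rho$. Inverting the unitriangular multiplicity matrix, we write $\pi'$ as an integral combination of standard modules $\Sigma\preceq\pi'$. Then $\pi$ is a constituent of some nonzero $\LJ(\Sigma)$. This is a standard module with the same factors as $\Sigma$, so $\pi\preceq\pi'$. If $\pi'$ is generic, it equals its standard module $\Sigma$, and $\pi=\LJ(\Sigma)$.
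\end{proof}

\subsection{Isolation of representations}\label{ss:isol}
Let $F$ be a number field. Let $S$ be a finite set of places containing the archimedean places and those where $D$ ramifies. For $v\notin S$, let $X_v$ be the compact set of Satake parameters of unitary unramified representations of $\GL_n(F_v)$. Put $X=\prod_{v\notin S}X_v$. If $\sigma$ in \eqref{e:Jspec} is unramified outside $S$, let $z(\sigma_\lambda)\in X$ be the parameter of the induced representation.

Apply \eqref{e:Jspec} to $f_S\otimes h$, with $h$ in the spherical Hecke algebra outside $S$. Each integrand is $\hat h(z(\sigma_\lambda))$ times its value when $h$ is the unit. By absolute convergence,
\[
J^G(f_S\otimes h)=\int_X\hat h\,d\mu^G(f_S).
\]
Here $\mu^G(f_S)$ is the finite complex measure obtained by pushing forward, under $z$, the terms of \eqref{e:Jspec} for the unit. The functions $\hat h$ form a unital self-adjoint algebra that separates the points of $X$. The Stone--Weierstrass theorem gives the following.

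\begin{lemma}\label{l:isol}
If $J^G(f_S\otimes h)=J^{G^*}(f_S^*\otimes h)$ for all $h$, then $\mu^G(f_S)=\mu^{G^*}(f_S^*)$.\qed
\end{lemma}

\subsection{The global correspondence and the functions \texorpdfstring{$L$ and $\epsilon$}{L and epsilon}}\label{ss:global}
In this subsection, twists of discrete representations by $|\Nrd|^{it}$ are also called discrete. We need two global facts.
\begin{itemize}
\item[(G1)] \emph{Rigidity.} The discrete spectrum of $\GL_n$ has multiplicity one. If two products $\sigma_1\times\dots\times\sigma_r$ of discrete representations of split general linear groups agree at almost all places, their factors agree up to order. This follows from \cite{JS81,MW89}; see \cite[Proposition~4.1]{Ba08}.
\item[(G2)] \emph{Finiteness.} Only finitely many automorphic representations of $G(\A)$ have prescribed components outside a given finite set of places \cite{Ba05}.
\end{itemize}

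\begin{proof}[Proof of Theorem~\ref{t:A}]
\emph{The discrete spectrum.} We first prove (1) for the discrete spectra, together with multiplicity one, by induction on $m$. Take $S$ as in \S\ref{ss:isol}, a point $z\in X$, and flat pairs at all $v\in S$. By Proposition~\ref{p:comp} and Lemma~\ref{l:isol}, the measures $\mu^G(f_S)$ and $\mu^{G^*}(f_S^*)$ have the same mass at $z$.

For fixed $\sigma$, the map $\lambda\mapsto z(\sigma_\lambda)$ has countable fibres. So only the terms of \eqref{e:Jspec} with $L_w=G$ contribute to this mass. For these, $M$ has $l$ blocks of equal size, $w$ is one of the $(l-1)!$ cycles of length $l$, and $\sigma=\tau^{\otimes l}$. Also $\iota_w=1/l$ and $|W(M)|=l!$.

Suppose that $\tau$ has multiplicity one and that $\tau^{\times l}$ is irreducible. Then each $M(P,w)$ is a scalar of modulus $1$. So $(l,\tau)$ contributes the character of $\tau_S^{\times l}$ times a constant of modulus at most $l^{-2}$.

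On $G^*$ this applies to every $(l,\tau)$, by (G1) and (L2), and at most one pair has parameter $z$. The mass is therefore $b^*\tr\Pi'_S(f_S^*)$ with $\Pi'$ irreducible and unitary. If $z$ is the parameter of a discrete representation, then $\Pi'$ is that representation and $b^*=1$. Otherwise $|b^*|\le\frac14$.

On $G$ it applies when $l\ge2$. Indeed, by induction $\tau$ has multiplicity one, and $\tau_v^{\times l}=\pm\LJ_v(\bG(\tau)_v^{\times l})$ is irreducible by (L1)--(L3). If $\tau^{\times l}$ has parameter $z$, so does $\bG(\tau)^{\times l}$. By (G1) and the injectivity of $\bG$, there is at most one such pair $(l,\tau)$, and there is none if $b^*=1$. So the terms with $l\ge2$ give $b\tr\Pi_S(f_S)$, where $\Pi$ is irreducible, $|b|\le\frac14$, and $b=0$ if $b^*=1$.

The equality of masses, with (L1) and \eqref{e:weyl}, now says that the virtual representation
\begin{equation}\label{e:virtual}
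\sum_{\pi\text{ discrete},\ z(\pi)=z}m(\pi)\,\pi_S\;+\;b\,\Pi_S\;-\;b^*\bigotimes_{v\in S}e(G_v)\LJ_v(\Pi'_v)
\end{equation}
has trace zero on $f_S$. Here $m(\pi)$ is the multiplicity, and the sum is finite by (G2). The functions $\beta$ in \eqref{e:weyl} are arbitrary, so the character of \eqref{e:virtual} vanishes on the regular set of $G(F_S)$. Characters are locally integrable and linearly independent. Hence \eqref{e:virtual} is zero.

By (L3), the tensor product in \eqref{e:virtual} is zero or, up to sign, irreducible. The $\pi_S$ are pairwise inequivalent. We compare coefficients.
\begin{itemize}
\item If $z$ is not the parameter of a discrete representation of $G^*$, then $m(\pi)\le\frac14+\frac14$. So there is no $\pi$.
\item If $\Pi'$ is discrete and some $\LJ_v(\Pi'_v)$ is zero, there is no $\pi$.
\item If $\Pi'$ is discrete and no $\LJ_v(\Pi'_v)$ is zero, there is exactly one $\pi$. It has $m(\pi)=1$ and $\pi_v=|\LJ_v|(\Pi'_v)$ for all $v$.
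\end{itemize}
Every representation is unramified outside some $S$. This gives the existence of $\bG$, its image, and multiplicity one. Uniqueness follows from (G1). Injectivity holds because $\bG(\pi)$ determines every $\pi_v$.

\emph{The whole spectrum.} The set $\Pi_{L^2}(G)$ consists of the constituents of those products $\sigma_1\times\dots\times\sigma_r$ of discrete representations that are trivial on $A_\infty$. Extend $\bG$ to twists, and put
\[
\bG(\sigma_1\times\dots\times\sigma_r)=\bG(\sigma_1)\times\dots\times\bG(\sigma_r).
\]
By (L1)--(L3), both products are irreducible and are related by $|\LJ_v|$ at every place. By (G1), the map is well defined and unique, and the right side is discrete only if $r=1$. It is injective as before.

Conversely, suppose that no $\LJ_v$ kills a product $\sigma'_1\times\dots\times\sigma'_r$ on $G^*$. Then no $\LJ_v$ kills any factor. So the size of each block is divisible by all the local indices of $D$, hence by their least common multiple $d$. Each $\sigma'_i$ is thus in the image of $\bG$. This proves (1) and (2).

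Part (3) follows from Proposition~\ref{p:L} and the local definition $\epsilon(\pi_v,s)=\gamma(\pi_v,s)L(\pi_v,s)/L(\pi_v^\vee,1-s)$. For its last assertion, recall that cuspidal representations of $\GL_n$ are generic.
\end{proof}

\begin{remark}\label{r:eps}
Let $D$ be the quaternion algebra over $\mathbb Q$ ramified at $2$ and $3$, let $m=1$, and let $\pi$ be trivial. Then $\bG(\pi)$ is trivial. For $p=2,3$, the local $L$-functions are $(1-p^{-1/2-s})^{-1}$ on $G$ and $(1-p^{-1/2-s})^{-1}(1-p^{1/2-s})^{-1}$ on $G^*$. Hence
\[
\frac{\epsilon(\pi,s)}{\epsilon(\bG(\pi),s)}=\prod_{p=2,3}\frac{1-p^{1/2-s}}{1-p^{s-1/2}}=6^{1/2-s}.
\]
So the extra factor in Theorem~\ref{t:A}(3) cannot be dropped. Compare \cite[\S6]{Ba08}.
\end{remark}

\section{Non-invariant spectral transfer identities}\label{s:id}
In this section $F$ is $p$-adic.

\subsection{Definitions and supplementary lemmas}\label{ss:supp}
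For regular $\gamma\in L(F)$, put
\[
J_L^Q(\gamma,f)=|D^G(\gamma)|^{1/2}\int_{G_\gamma\backslash G}f(x^{-1}\gamma x)\,v_L^Q(x)\,dx.
\]
On the Lie algebra one uses the Lie algebra discriminant instead. This does not affect \eqref{e:geom}, since either factor is the same for $\gamma$ and $\gamma^*$.

A tempered representation $\pi$ of $L(F)$ is irreducibly induced from a square-integrable one. By (L1), there is a unique tempered $\pi^*$ with $\LJ(\pi^*)=\pi$. As in \cite{Lu25}, the intertwining operators of $\pi_\lambda$ and of $\pi^*_\lambda$ are divided by the \emph{same} Rankin--Selberg factors $r_{P'|P}(\pi_\lambda)$. The normalized operators $N_{P'|P}$ have the usual properties of \cite[Theorem~2.1]{Ar89}, by \cite[Ch.~2, Lemma~2.1]{AC89}. In particular, they are analytic and unitary for imaginary $\lambda$. One puts $J_L^Q(\pi,f)=c(\pi,f)_L^Q$, where
\[
c(\pi,f)_{P'}(\Lambda)=\tr\bigl(N_{P'|P}(\pi)^{-1}N_{P'|P}(\pi_\Lambda)\,\cI_P(\pi,f)\bigr),\qquad P,P'\in\cP(L).
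\]

Let $\xi$ be a regular element or a tempered representation of $L$. Two standard descent formulas hold \cite{Ar81}, \cite[\S7]{Ar88}. First, if $Q_1\subset Q$ and $f_Q$ is the constant term, then
\begin{equation}\label{e:const}
J_L^{Q_1}(\xi,f)=J_L^{Q_1\cap M_Q}(\xi,f_Q).
\end{equation}
Second, let $M\subset L$. If $\xi$ is an element $\xi_0$ of $M$, or is induced from a tempered representation $\xi_0$ of $M$, then
\begin{equation}\label{e:desc}
J_L^Q(\xi,f)=\sum_{M\subset L_1\subset M_Q}d_M^{M_Q}(L,L_1)\,J_M^{Q_1}(\xi_0,f),\qquad Q_1\in\cP(L_1).
\end{equation}

A flat pair $(h,h^*)$ is geometric. Indeed, by \eqref{e:weight}, $J_L^Q(\gamma,h)$ is zero unless $Q\in\cP(L)$, and is then the normalized orbital integral. The same holds for $h^*$. If $Q'$ does not transfer, no regular element of $L'$ does, and $h^*$ vanishes on the class of any such element.

The next lemma is known \cite[\S10]{Ar88}, \cite{Lu24}. We include a short proof.

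\begin{lemma}\label{l:tree}~
\begin{enumerate}
\item Let $M'\subset L_1,L_2$ be Levi subgroups of $G^*$ with $a_{M'}^{L_1}\cap a_{M'}^{L_2}=0$. If $L_1$ and $L_2$ transfer, so does $M'$.
\item Suppose that $J_{L'}^{Q'}(\cdot,f^*)$ vanishes on regular elements whenever $Q'$ does not transfer. Then $J_{L^*}^{Q^*}(\xi,f^*)=0$ for every regular element $\xi$ of $L^*$ that does not come from $L$. The same holds with tempered representations in place of regular elements.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Form a bipartite graph whose vertices are the blocks of $L_1$ and those of $L_2$. Each block of $M'$ is an edge joining the two blocks that contain it. Alternating signs along a cycle would give a nonzero vector of $a_{M'}^{L_1}\cap a_{M'}^{L_2}$. So the graph is a forest. At each vertex, the sizes of the edges have sum divisible by $d$. Removing leaves one at a time shows that every size is divisible by $d$.

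(2) Up to conjugation in $L^*$, $\xi$ is elliptic in a Levi subgroup $M'\subset L^*$, or is induced from a square-integrable representation of $M'$. Since $\xi$ does not come from $L$, the group $M'$ does not transfer. By (1), no $L_1$ with a nonzero coefficient in \eqref{e:desc} transfers.
\end{proof}

\begin{lemma}\label{l:glob}
Let $R$ be a finite set of finite places of a number field $\dot F$. For $v\in R$, let $\delta_v$ be a square-integrable representation of $\GL_r(\dot F_v)$. There are cuspidal representations $\sigma$ of $\GL_r(\A)^1$ with $\sigma_v=\delta_v\otimes\chi_v$ for $v\in R$, where the $\chi_v$ are unitary, unramified and arbitrarily close to $1$.
\end{lemma}

\begin{proof}
Enlarge $R$ so that some $\delta_u$ is supercuspidal. Let $B$ be a central division algebra of degree $r$ that remains a division algebra at each $v\in R$. The compact group $C=\prod_{v\in R}\mathcal O_{B_v}^\times$ acts on the compact space $B^\times A_\infty\backslash B_\A^\times$, and the orbit of $1$ is free. Every continuous function on this orbit extends to the whole space. So every irreducible representation of $C$ occurs in a discrete representation of $B_\A^\times$.

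Choose a discrete $\pi$ such that $\pi_v$ and $\LJ(\delta_v)$ share an $\mathcal O_{B_v}^\times$-type for all $v\in R$. Since $B_v^\times/\mathcal O_{B_v}^\times\simeq\Z$, they are unramified twists of each other. Put $\sigma=\bG(\pi)$.

At $v\in R$, the map $\LJ_v$ kills every properly induced standard module. So a twist of $\delta_u$ occurs in the expansion of $\sigma_u$ in standard modules. Comparing cuspidal supports, $\sigma_u$ is this twist. Thus $\sigma$ is cuspidal, and each $\sigma_v$ is generic and equal to its standard module. For $v\in R$ it cannot be properly induced, so it is an unramified twist of $\delta_v$.

Finally, $\dot F_R^\times/\mathcal O_R^\times$ injects into $\A^\times/\dot F^\times A_\infty\mathcal O_R^\times$. By duality, the characters of the second group restrict to a dense set of characters of the first. Twisting $\sigma$ by them brings the $\chi_v$ close to $1$.
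\end{proof}

\subsection{Global identity}\label{ss:globid}
By Krasner's lemma there is a number field $\dot F$ with a set $R$ of $2d$ places at which its completion is $F$. There is a central division algebra over $\dot F$ that is $D$ at these places and split elsewhere, since the invariants have sum zero. We keep the letters $G$ and $L$ for the global groups.

\begin{proposition}\label{p:globid}
For $v\in R$, let $(f_v,f_v^*)$ be geometric pairs with compact support in the groups, all but at most one of them flat. Let $\sigma^*$ be a cuspidal representation of $L^*(\A)^1$ that is square-integrable at $R$, and put $\sigma_v=\LJ(\sigma_v^*)$. There is a $(G,L)$-family $b$ with $b(0)\neq0$ such that
\begin{equation}\label{e:globid}
\Bigl(b\prod_{v\in R}c(\sigma_v,f_v)\Bigr)_L^G=\Bigl(b\prod_{v\in R}c(\sigma_v^*,f_v^*)\Bigr)_{L^*}^{G^*}.
\end{equation}
\end{proposition}

\begin{proof}
We first check that Proposition~\ref{p:comp} still holds. Let $u$ be the exceptional place. Because $R\setminus\{u\}$ is not empty, only regular classes contribute, and those on $G^*$ must transfer at all $v\ne u$. The degrees of their field factors are then divisible by $d$. So each of them contains an element elliptic in a Levi subgroup of the form $M^*$.

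Remove the flat places from the weight as before, and apply \eqref{e:split} to separate $u$ from the places outside $R$. If the class transfers at $u$, it transfers globally, and the factors at $u$ agree by \eqref{e:geom}. If not, they vanish by Lemma~\ref{l:tree}(2). So the trace formulas agree, and Lemma~\ref{l:isol} applies.

By Theorem~\ref{t:A}, $\sigma^*$ comes from a discrete representation $\sigma$ of $L(\A)^1$ of multiplicity one. Choose a $K$-finite $f^R$ with $\tr\cI_P(\sigma^R,f^R)\ne0$, and put $f=f_R\otimes f^R$. Choose $S$ so that $f$ is the unit outside $S$.

Let $\Omega$ be a compact subset of an open chamber of $i(a_L^G)^*$. For $\lambda\in\Omega$ the factors of $\sigma_\lambda$ are distinct, so no $w\neq1$ fixes $\sigma_\lambda$. Rigidity (G1) holds for $G$ as well, by Theorem~\ref{t:A}. So the only terms of \eqref{e:Jspec} that meet the compact set $\{z(\sigma_\lambda):\lambda\in\Omega\}$ have $w=1$, and they come from the $|W(L)|$ conjugates of $(\sigma,\Omega)$. The mass of this set is therefore
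\[
\int_\Omega\tr\bigl(\cM_L(P,\lambda)\,\cI_P(\sigma_\lambda,f)\bigr)\,d\lambda,
\]
and likewise for $G^*$. The integrands are continuous and $\Omega$ is arbitrary. Hence the two integrands agree everywhere, in particular at $\lambda=0$.

Write
\[
M_{P'|P}(\lambda)=B_{P'|P}(\lambda)\otimes\bigotimes_{v\in R}N_{P'|P}(\sigma_{v,\lambda}).
\]
The operator $B_{P'|P}(\lambda)$ is regular and invertible for imaginary $\lambda$, since the other two are. In the cone of convergence it is $\prod_{v\in R}r_{P'|P}(\sigma_{v,\lambda})$ times the intertwining integral outside $R$. So it is the same for $G$ and $G^*$, up to a constant coming from the measures. We may therefore take
\[
b_{P'}(\Lambda)=\tr\bigl(B_{P'|P}(0)^{-1}B_{P'|P}(\Lambda)\,\cI_P(\sigma^R,f^R)\bigr).\qedhere
\]
\end{proof}

\subsection{The local trace formula}\label{ss:LTF}
For $f,h\in C_c^\infty(G(F))$, Arthur's formula \cite[Theorem~12.2]{Ar91}, \cite[\S4]{Ar94} reads
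\begin{equation}\label{e:LTF}
\sum_L\frac{(-1)^{\dim a_L^G}}{|W(L)|}\int J_L(\gamma,f,h)\,d\gamma
=\sum_L\frac{(-1)^{\dim a_L^G}}{|W(L)|}\int J_L(\pi,f,h)\,d\nu_L(\pi).
\end{equation}
Here $L$ runs over the Levi subgroups up to conjugacy, $\gamma$ over the elliptic classes of $L$, and $\pi$ over its tempered representations. Near the class of $\gamma$, the measure $d\gamma$ is a Haar measure on $G_\gamma$ that depends only on $F[\gamma]$. After splitting by \eqref{e:split}, the terms are, almost everywhere,
\begin{align}
J_L(\gamma,f,h)&=\sum d_L^G(L_1,L_2)\,J_L^{\bar Q_1}(\gamma,f)\,J_L^{Q_2}(\gamma,h),\label{e:LTFg}\\
J_L(\pi,f,h)&=\sum d_L^G(L_0,L_1,L_2)\,r(\pi)_L^{Q_0}\,J_L^{\bar Q_1}(\pi^\vee,f)\,J_L^{Q_2}(\pi,h).\label{e:LTFs}
\end{align}
The bar denotes the opposite parabolic subgroup, and $r(\pi)$ is the scalar family
\[
r(\pi)_{P'}(\Lambda)=\frac{r_{\bar P'|P}(\pi^\vee_{-\Lambda})\,r_{P'|P}(\pi_\Lambda)}{r_{\bar P'|P}(\pi^\vee)\,r_{P'|P}(\pi)}.
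\]

The signed measure $\nu_L$ is carried by the representations induced from square-integrable representations $\delta$ of Levi subgroups $M\subset L$ that are fixed by a regular element of $W^L(M)$. On each orbit under unramified twists of $L$ it is a multiple of Haar measure. The $R$-groups are trivial here. So the multiple is determined by the action of $W^L(M)$ on $a_M$, the stabilizer of $\delta$ under this group and unramified twists, and the images of $L(F)$ and of its centre in $a_L$.

These data are the same for $\delta$ and $\delta^*$, because $\LJ$ commutes with permutations and twists and the reduced norm is onto $F^\times$. Hence $\pi\mapsto\pi^*$ carries $\nu_L$ to the restriction of $\nu_{L^*}$ to the representations that come from $L$. Also $r(\pi)=r(\pi^*)$.

\subsection{Local identity}\label{ss:locid}

\begin{proof}[Proof of Theorem~\ref{t:B}]
\emph{Step 1: compact support.} Let $f^{(k)}$ be the restriction of $f$ to the set $|\Nrd|=q^{-k}$. It lies in $C_c^\infty(G(F))$. Weighted orbital integrals are locally constant on the regular elements of a Cartan subalgebra, and the invertible ones are dense. So \eqref{e:geom} holds for $(f,f^*)$ if and only if it holds for every $(f^{(k)},f^{*(k)})$.

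Next, $J_L^Q(\pi,f_s)$ is the zeta integral of $f$ against a tempered matrix coefficient. It converges absolutely for $\Re s>0$, and equals the Laurent series $\sum_kq^{-k(s+(n-1)/2)}J_L^Q(\pi,f^{(k)})$. So the same reduction applies to \eqref{e:spec}. From now on the functions have compact support in the groups, and we drop $s$.

\emph{Step 2: reduction to $Q=G$.} We argue by induction on $n$, for all $D$ at once. Each condition in \eqref{e:geom} or \eqref{e:spec} has the form $\ell^*(f^*)=\ell(f)$, possibly with $\ell=0$. Call $(\ell,\ell^*)$ a geometric or a spectral \emph{test}.

Let $(f,f^*)$ be geometric and $Q\neq G$. By \eqref{e:const} and continuity, $(f_Q,f^*_{Q^*})$ passes all tensor products of geometric tests of the blocks of $M_Q$. Apply tests in all blocks but one, and use the induction hypothesis in the remaining block. This replaces geometric tests by spectral tests, one block at a time, and gives \eqref{e:spec} for $Q$. If $Q'$ does not transfer, it is proper. The same argument for the pair $(0,f^*_{Q'})$ on $M_{Q'}$, with $D=F$, gives \eqref{e:spec} for $Q'$. The argument also works with the two kinds of test exchanged.

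In \eqref{e:desc} with $Q=G$ and $M\neq L$, only proper $Q_1$ occur. So in both directions it remains to prove the first equality for $Q=G$, with $\pi$ square-integrable or $\gamma$ elliptic in $L$.

\emph{Step 3: geometric implies spectral.} If $L=G$, use Weyl's integration formula, (L1) and Lemma~\ref{l:tree}(2). Let $L\ne G$. For a geometric pair $\phi=(f,f^*)$ put
\[
\Delta(\pi,\phi)=J_{L^*}^{G^*}(\pi^*,f^*)-e(G)J_L^G(\pi,f),\qquad t(\pi,\phi)=e(G)\tr\cI_P(\pi,f).
\]
Both vary continuously under unitary unramified twists of $\pi$.

Expand both sides of \eqref{e:globid} by \eqref{e:split}. The terms in which $L_v\ne G$ for all $v\in R$ agree, by Step~2 and because $|R|$ is even. In each other term, one $L_v$ is $G$ and all the remaining Levi subgroups are $L$. Dividing by $b(0)$, we get
\[
\sum_{v\in R}\Delta(\sigma_v,\phi_v)\prod_{u\in R\setminus\{v\}}t(\sigma_u,\phi_u)=0.
\]
By Lemma~\ref{l:glob}, applied in each block, and by continuity, this also holds with every $\sigma_v$ replaced by $\pi$.

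By \eqref{e:weyl} there is a flat pair $\phi_0$ with $t(\pi,\phi_0)\ne0$. Taking all $\phi_v=\phi_0$ gives $\Delta(\pi,\phi_0)=0$. Replacing one of them by $\phi$ then gives $\Delta(\pi,\phi)=0$.

\emph{Step 4: spectral implies geometric.} Let $(f,f^*)$ be spectral, and let $\gamma$ be regular and elliptic in $L$. Let $(h,h^*)$ be a flat pair attached to a small neighbourhood $U$ of $\gamma$ and to $\beta\in C_c^\infty(U)$. It is spectral by Steps~2 and~3.

The spectral sides of \eqref{e:LTF} for $(f,h)$ and for $(f^*,h^*)$ are equal. To see this, consider the term \eqref{e:LTFs} for a Levi subgroup $M'$ of $G^*$ and a representation $\pi'$.
\begin{itemize}
\item If $M'$ does not transfer, then by Lemma~\ref{l:tree}(1) one of $L_1,L_2$ does not transfer in each summand. The term is zero.
\item If $M'=M^*$ and $\pi'$ does not come from $M$, the term is zero by Lemma~\ref{l:tree}(2).
\item The remaining terms, and their measures, match those of $G$, by \eqref{e:spec}, \S\ref{ss:LTF} and $e(G)^2=1$.
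\end{itemize}
So the geometric sides are equal. Since $h$ and $h^*$ are flat, only the summand $(L_1,L_2)=(G,L)$ of \eqref{e:LTFg} survives, and only on the classes that meet $U$. Cancelling a common nonzero constant, we obtain
\[
\int_U\bigl(J_L^G(t,f)-J_{L^*}^{G^*}(t^*,f^*)\bigr)\,|D^G(t)|^{1/2}\beta(t)\,dt=0.
\]
As $\beta$ is arbitrary, $J_L^G(\gamma,f)=J_{L^*}^{G^*}(\gamma^*,f^*)$.
\end{proof}

The argument of Step~2 also extends Theorem~\ref{t:B} to products of groups $\GL_{m_i}(D_i)$ over finite extensions of $F$. These are the groups ``of type GL'' of \cite{Lu25}.

\end{document}
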